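\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title{A short proof of the exponential bound on residual girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bou-Rabee and Cornulier proved that a finitely generated linear group has
at most exponential residual girth. We give a short proof, which treats
all characteristics together. The matrix entries are evaluated at one
point over a finite field that is chosen in advance, by its size.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a group generated by a finite subset $S$ with
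$1\in S=S^{-1}$. The ball of radius $n$ is then $S^n$, and we compare:
\begin{itemize}
\item the growth $b(n)=\#(S^n)$;
\item the systolic growth $\sigma(n)$, the least index of a subgroup $H$
with $H\cap S^n=\{1\}$ (infinite if no subgroup of finite index qualifies);
\item the residual girth $\sigma^\triangleleft(n)$, the same minimum taken
over normal subgroups.
\end{itemize}
When $H\cap S^{2n}=\{1\}$, distinct elements of $S^n$ lie in distinct
cosets of $H$. Therefore
\begin{equation}\label{compare}
b(\lfloor n/2\rfloor)\le\sigma(n)\le\sigma^\triangleleft(n).
\end{equation}
We call a function \emph{at most exponential} if it is $\le C^n$ for some
$C$ and all $n\ge1$, and \emph{exponential} if it is moreover
$\ge\lambda^n$ for some $\lambda>1$ and all large $n$. Our purpose is to
reprove the following theorem.

\begin{thm}[Bou-Rabee and Cornulier \cite{BC}]\label{main}
Let $\Gamma$ be a finitely generated subgroup of $\GL_d(B)$, where $B$ is
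a field or any product of fields. Then $\sigma^\triangleleft$ and $\sigma$
are at most exponential. Both are exponential unless $\Gamma$ is virtually
nilpotent.
\end{thm}

The theorem is a quantitative form of Malcev's residual finiteness theorem
\cite{Mal}, and comes down to mapping a polynomial ring to a small finite
field without killing any member of a given list. The proof in \cite{BC}
searches for this field. It estimates the number of irreducible
polynomials by Gauss' formula, deduces that one of small degree fails to
divide a given polynomial, and builds a tower of residue fields, one for
each variable. Characteristic zero is then reduced to this case by a
second argument, which tracks monomials and coefficients.

Here there is no search. One submultiplicative norm bounds both degrees
and coefficients, and the norms on our list have an exponentially bounded
sum. We can thus afford a field whose cardinal exceeds that sum, and in
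such a field it is enough to know that a polynomial in one variable has no
more roots than its degree. The count of irreducible polynomials, the
tower and the second argument all disappear.

This shortcut is our only contribution, and its ingredients are familiar.
From \cite{BC} we keep the reduction to rational function fields (see also
\cite{BM}), the idea of multiplying together all the polynomials on the
list, the use of an exponentially large prime, and the source of the lower
bound. Evaluation over a field larger than the degree is the principle of
the Schwartz--Zippel lemma \cite{Sch,Zip}. The closest uses of it that we
know are by Franz \cite[\S3.1]{Fr}, who detects one element of a linear
group over a field found by counting irreducible polynomials, and by
Lohrey, L\"uck, Thumm and Xochitemol \cite{LLTX}, who distinguish words in
a linear monoid by a random specialization.

\begin{ex}
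The constants are explicit. Generate $\Z\wr\Z$ by
$\left(\begin{smallmatrix}t&0\\0&1\end{smallmatrix}\right)^{\pm1}$,
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)^{\pm1}$ and the
identity. The proof of Proposition \ref{rational} applies with $Q=t$,
$c=6$ and $s=5$, and gives $\sigma^\triangleleft(n)\le(4\cdot30^n)^4$.
\end{ex}

\begin{rem}
If only one element of $S^n$ has to survive, a quotient of polynomial size
suffices \cite{BM,Fr}. Our argument does not give this, since its fields
are exponentially large. That allowance is what makes it short.
\end{rem}

\section{Preliminaries on polynomials}

Let $R$ be $\Z$ or $\F_p$, and write $R[t]=R[t_1,\dots,t_k]$, where
$k\ge0$. If $R=\Z$, put $q=2$ and let $|\cdot|$ be the usual absolute
value. If $R=\F_p$, put $q=p$ and let $|\cdot|$ be the trivial one, equal
to $1$ on nonzero elements. For a polynomial $P=\sum a_\alpha t^\alpha$
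and a square matrix $X$ over $R[t]$, define
\[
\|P\|=\sum_\alpha|a_\alpha|\,2^{\alpha_1+\dots+\alpha_k},
\qquad \|X\|=\sum_{i,j}\|X_{ij}\|.
\]
Expanding sums and products shows that $\|X\pm Y\|\le\|X\|+\|Y\|$ and
$\|XY\|\le\|X\|\,\|Y\|$. For $P\neq0$, the integer $\|P\|$ bounds the
total degree of $P$ as well as every $|a_\alpha|$.

\begin{lem}\label{special}
Let $N\ge1$ be an integer, and let $P_1,\dots,P_m\in R[t]$ be nonzero,
with $\sum\|P_i\|\le N$. There are a field $F$ with $\#F\le qN$ and a ring
homomorphism $\varphi\colon R[t]\to F$ such that $\varphi(P_i)\neq0$ for
all $i$.
\end{lem}

\begin{proof}
Choose a field $F$ with $N<\#F\le qN$, of characteristic $p$ if $R=\F_p$
and of prime cardinal if $R=\Z$. The former exists because $(N,pN]$
contains a power of $p$, and the latter because $(N,2N]$ contains a prime
(Bertrand's postulate). The map $R\to F$ kills no nonzero element of
absolute value $\le N$, so each $P_i$ stays nonzero in $F[t]$. Their
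product $P\in F[t]$ is then nonzero, of degree $\le N<\#F$.

As a polynomial in $t_k$ over the domain $F[t_1,\dots,t_{k-1}]$, it has
fewer than $\#F$ roots, so it stays nonzero when $t_k$ is given a suitable
value in $F$. Doing the same with the other variables, we get $u\in F^k$
with $P(u)\neq0$. Let $\varphi$ be evaluation at $u$.
\end{proof}

\section{Completion of the proof}

\begin{prop}\label{rational}
If $\Gamma\subset\GL_d(K)$, where $K$ is the fraction field of $R[t]$,
then the residual girth of $\Gamma$ is at most exponential.
\end{prop}

\begin{proof}
Let $Q\in R[t]$ be a common denominator for the entries of the elements of
$S$, so that $\Gamma\subset\GL_d(R[t][Q^{-1}])$. Put $s=\#S$ and
$c=\max_{x\in S}\|Qx\|$; since $1\in S$, we have $1\le\|Q\|\le c$.

Fix $n\ge1$. For $g\in S^n$, including $g=1$, the matrix $Q^ng$ is a
product of $n$ matrices $Qx$ with $x\in S$. Hence $Q^n(g-1)$ has entries
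in $R[t]$ and norm $\le2c^n$. List $Q$ together with the nonzero entries
of these matrices, for the at most $s^n-1$ elements $g\ne1$ of $S^n$. The
norms on this list add up to at most $N=2(cs)^n$. Let
$\varphi\colon R[t]\to F$ be given by Lemma \ref{special}.

As $\varphi(Q)\ne0$, the map $\varphi$ extends to $R[t][Q^{-1}]$ and
induces a homomorphism $\pi\colon\Gamma\to\GL_d(F)$. For $g\ne1$ in $S^n$,
\[
\varphi(Q)^n(\pi(g)-1)=\varphi\bigl(Q^n(g-1)\bigr)\neq0 .
\]
Thus $\ker\pi$ meets $S^n$ trivially, and
$\sigma^\triangleleft(n)\le(\#F)^{d^2}\le\bigl(2q(cs)^n\bigr)^{d^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The entries of the elements of $S$ generate a reduced Noetherian subring
of $B$. Its minimal primes are finite in number and intersect in zero, so
it embeds in a product $K_1\times\dots\times K_r$ of finitely generated
fields. Hence $\Gamma$ embeds in $\Gamma_1\times\dots\times\Gamma_r$,
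where $\Gamma_i$ is its image in $\GL_d(K_i)$.

Each $K_i$ has finite degree $e_i$ over a field $L_i$ of rational
functions over its prime field, so $\Gamma_i$ embeds in $\GL_{de_i}(L_i)$.
Proposition \ref{rational} gives a constant $C_i$ and, for every $n\ge1$,
a normal subgroup of $\Gamma_i$ of index $\le C_i^n$ that meets the image
of $S^n$ trivially. Intersecting the preimages of these subgroups in
$\Gamma$, we obtain
\[
\sigma(n)\le\sigma^\triangleleft(n)\le(C_1\cdots C_r)^n.
\]

For the lower bound we use, as in \cite{BC}, the classical growth
dichotomy: a finitely generated linear group over a field is virtually
nilpotent or has exponential growth (Tits \cite{Tits}, Milnor \cite{Mil},
Wolf \cite{Wolf}). If $\Gamma$ is not virtually nilpotent, then neither is
one of its quotients $\Gamma_i$. That quotient has exponential growth,
hence so does $\Gamma$, and \eqref{compare} finishes the proof.
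\end{proof}

\end{document}
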